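# The Optimal Energy Bound for Dyonic Non-Abelian Vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $U(N)$ Yang-Mills-Higgs theories with real masses in three dimensions, at any Chern-Simons level. We prove a lower bound on the energy that is strictly stronger than the Bogomolnyi bound whenever certain partial sums of the charges differ in sign. At nonzero level and distinct masses, it gives the least energy at fixed charges up to a term of the order of the square root of the charges, and this order cannot be reduced. It also determines the lightest states in each topological sector and restricts the charges of BPS vortices.

## 1. Introduction

Vortices in $U(N)$ gauge theories have an internal orientation [1, 2]. When the matter fields have real masses $m_i$, this orientation can rotate, and a vortex of winding $k$ then carries flavour charges $Q_i$. Collie [3] showed that in $d=2+1$ dimensions the energy is at least $|2\pi kv^2+\sum_iQ_im_i|$ if the Chern-Simons level $\kappa$ is nonzero, and at least $2\pi|k|v^2+|\sum_iQ_im_i|$ if $\kappa=0$. To our knowledge these remain the best general bounds. They involve only one combination of the flavour charges. The first can vanish even when $k\neq0$, and it does not tend to the second as $\kappa\to0$.

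Here we find a single bound that improves on both. For $\kappa\ge0$ and $m_1\le\dots\le m_N$, it reads

$$H\ \ge\ M_*\equiv|k|\,(2\pi v^2+\kappa m_1)+\sum_{j=1}^{N-1}(m_{j+1}-m_j)\,\big|Q_{j+1}+\dots+Q_N\big| . \tag{1.1}$$

It holds in the full classical field theory, for all $N$, $k$ and couplings, with no symmetry assumption or moduli space approximation. For $\kappa\neq0$ it is the best possible bound that scales linearly with the charges.

Section 2 sets up the model, proves (1.1), and applies it to BPS vortices and ground states. Section 3 shows that the bound is optimal and finds the order of the correction at large charge. Section 4 compares with the vortex worldline theory and works through examples with gauge groups $U(2)$ and $U(4)$.

## 2. The Energy Bound in $d=2+1$

We first describe the theory and recall earlier work on it. We then show that the square in the energy can be completed in infinitely many ways, labelled by a pair of real functions. The best choice gives (1.1).

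The fields are a $U(N)$ gauge field, a Hermitian adjoint scalar $\phi$, and $N$ fundamental scalars $q_i$, which form the columns of a matrix $q$. We write $m=\mathrm{diag}(m_i)$ and

$$\lambda=\frac{\kappa}{2\pi},\qquad V_i=v^2+\lambda m_i,\qquad X=qq^\dagger,\qquad \psi=v^2+\lambda\phi,\qquad Z=\phi q-qm .$$

For matrices we use $\langle Y,Y'\rangle=\mathrm{Re\,Tr}\,Y^\dagger Y'$ and $|Y|^2=\langle Y,Y\rangle$. With $D_\mu q=\partial_\mu q-iA_\mu q$, the Lagrangian of [3] is

$$\begin{aligned}\mathcal L={}&-\frac1{2e^2}\mathrm{Tr}\,F_{\mu\nu}F^{\mu\nu}-\frac{\kappa}{4\pi}\mathrm{Tr}\,\epsilon^{\mu\nu\rho}\Big(A_\mu\partial_\nu A_\rho-\frac{2i}3A_\mu A_\nu A_\rho\Big)+\frac1{e^2}\mathrm{Tr}\,D_\mu\phi D^\mu\phi\\&+\mathrm{Tr}\,(D_\mu q)^\dagger D^\mu q-|Z|^2-\frac{e^2}4|\psi-X|^2 .\end{aligned}\tag{2.1}$$

Several cases of this theory have been examined before.

- For $N=1$ it is the Maxwell-Chern-Simons-Higgs model of [4]. Its topological vortices were constructed by Chae and Kim [5].
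- For $m=0$, vortex dynamics was studied in [6], and the zero modes were counted in [7].
- For $\kappa=0$ and $m\ne0$, BPS dyonic vortices were studied further in [8, 9]. Non-BPS $U(2)$ vortices of large charge were found numerically in [9].

Reversing the signs of $\kappa$, $\phi$ and $m$, together with parity, leaves (2.1) unchanged. We may therefore take $\kappa\ge0$ and order the masses as $m_1\le\dots\le m_N$. We assume $V_1>0$, so that the Higgs vacuum exists. Charge conjugation reverses $k$ and all the $Q_i$.

With $E_\alpha=F_{0\alpha}$ and $B=F_{12}$, the energy is $H=\int d^2x\,\mathcal H$, where

$$\mathcal H=\frac1{e^2}\big(|E_\alpha|^2+|B|^2+|D_0\phi|^2+|D_\alpha\phi|^2\big)+|D_0q|^2+|D_\alpha q|^2+|Z|^2+\frac{e^2}4|\psi-X|^2 . \tag{2.2}$$

Gauss' law is

$$\frac2{e^2}D_\alpha E_\alpha-\lambda B+\mathcal J+\frac{2i}{e^2}[D_0\phi,\phi]=0,\qquad \mathcal J=i\big((D_0q)q^\dagger-q(D_0q)^\dagger\big). \tag{2.3}$$

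The conserved charges are

$$k=\frac1{2\pi}\int\mathrm{Tr}\,B,\qquad Q_i=\int\rho_i,\qquad \rho_i=i\big(q_i^\dagger D_0q_i-(D_0q_i)^\dagger q_i\big).$$

By a *configuration* we mean smooth initial data of finite energy that obey (2.3), have $\mathrm{Tr}\,B$ and $\rho_i$ integrable, and approach the Higgs vacuum: $q^\dagger q\to\mathrm{diag}(V_i)$ and $Z\to0$ at infinity. In particular $q$ and $\phi$ are bounded, and $k$ is the integer winding number.

Surface terms will be handled by the following observation. If a vector field $K$ is square integrable and $\partial_\alpha K_\alpha$ is integrable, then $\int\partial_\alpha K_\alpha=0$. Indeed,

$$\int_0^\infty \frac{dR}{2\pi R}\Big(\oint_{r=R}|K|\Big)^2\le\int|K|^2<\infty,$$

so the flux of $K$ tends to zero along a sequence of radii $R\to\infty$. Applied to the trace of (2.3), this gives $\sum_iQ_i=\kappa k$.

We define the mass gaps and partial sums

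$$\Delta_j=m_{j+1}-m_j,\qquad T_j=Q_{j+1}+\dots+Q_N,\qquad j=1,\dots,N-1 .$$

The quantity appearing in the Bogomolnyi bound is then

$$2\pi kv^2+\sum_iQ_im_i=2\pi kV_1+\sum_j\Delta_jT_j . \tag{2.4}$$

### Completing The Square

Let $f$ and $g$ be smooth real functions such that, for some constant $b$,

$$|f'|\le1,\qquad |g'|\le1,\qquad g(0)=0,\qquad g(v^2+\lambda y)=\lambda f(y)+b\quad\text{for all }y. \tag{2.5}$$

For $\kappa>0$, $f$ determines $g$. For $\kappa=0$ the two functions are independent. We apply them to Hermitian matrices and set $Z_f=f(\phi)q-qf(m)$.

Write $f[y,y']=(f(y)-f(y'))/(y-y')$, with $f[y,y]=f'(y)$. We use the Daleckii-Krein formula [10, chapter V]: in an eigenbasis of $\phi$, with eigenvalues $\phi_a$,

$$(D_\alpha f(\phi))_{ab}=f[\phi_a,\phi_b]\,(D_\alpha\phi)_{ab}.$$

In the same basis, $(Z_f)_{ai}=(f(\phi_a)-f(m_i))\,q_{ai}$. Similarly, the matrix element of $g(\psi)-g(X)$ between an eigenvector of $\psi$ and an eigenvector of $X$ is $g[\psi_a,x_b]$ times that of $\psi-X$. Here $\psi_a$ and $x_b$ are the corresponding eigenvalues. It follows that

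$$|D_\alpha f(\phi)|\le|D_\alpha\phi|,\qquad|Z_f|\le|Z|,\qquad|g(\psi)-g(X)|\le|\psi-X| . \tag{2.6}$$

We need a similar inequality for the gradient energy of $q$. Let $G(x)=g(x)/x$, which is smooth, and abbreviate $G=G(X)$, $u=D_1q$ and $w=D_2q$. Define $\omega_\alpha=\mathrm{Im\,Tr}(q^\dagger G\,D_\alpha q)$. Since $[D_1,D_2]q=-iBq$,

$$\partial_1\omega_2-\partial_2\omega_1=\Omega-\mathrm{Tr}\,Bg(X), \tag{2.7}$$

where

$$\Omega=\mathrm{Im\,Tr}\big(u^\dagger Gw-w^\dagger Gu+q^\dagger(D_1G)w-q^\dagger(D_2G)u\big).$$

The quantity $\Omega$ is invariant under constant unitary rotations of colour and flavour. At any given point we may therefore take $q=\mathrm{diag}(\sqrt{x_a})$. Then

$$\mathrm{Tr}\,q^\dagger(D_1G)w=\sum_{a,b}G[x_a,x_b]\big(\sqrt{x_ax_b}\,u_{ab}+x_a\bar u_{ba}\big)w_{ba}.$$

The terms $u_{ab}w_{ba}$ cancel on antisymmetrising in $u$ and $w$. After relabelling, the total coefficient of $2\,\mathrm{Im}(\bar u_{ab}w_{ab})$ in $\Omega$ is $G(x_a)+x_bG[x_a,x_b]$, which equals $g[x_a,x_b]$. Hence

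$$\Omega=2\sum_{a,b}g[x_a,x_b]\,\mathrm{Im}(\bar u_{ab}w_{ab}),\qquad |\Omega|\le|D_\alpha q|^2 . \tag{2.8}$$

Now consider the density

$$\mathcal P=\frac2{e^2}\langle E_\alpha,D_\alpha f(\phi)\rangle+2\langle D_0q,iZ_f\rangle+\langle B,g(\psi)-g(X)\rangle+\Omega . \tag{2.9}$$

Subtracting it from (2.2) gives

$$\begin{aligned}\mathcal H-\mathcal P={}&\frac1{e^2}|D_0\phi|^2+\frac1{e^2}|E_\alpha-D_\alpha f(\phi)|^2+|D_0q-iZ_f|^2+\frac1{e^2}\Big|B-\frac{e^2}2\big(g(\psi)-g(X)\big)\Big|^2\\&+\frac1{e^2}\big(|D_\alpha\phi|^2-|D_\alpha f(\phi)|^2\big)+\big(|Z|^2-|Z_f|^2\big)\\&+\frac{e^2}4\big(|\psi-X|^2-|g(\psi)-g(X)|^2\big)+\big(|D_\alpha q|^2-\Omega\big).\end{aligned}\tag{2.10}$$

Every term is non-negative, by (2.6) and (2.8). The same is true for the pair $(-f,-g)$, so $|\mathcal P|\le\mathcal H$.

It remains to integrate $\mathcal P$. Using (2.5) and (2.7), its terms can be written as

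$$\begin{aligned}\langle E_\alpha,D_\alpha f(\phi)\rangle&=\partial_\alpha\mathrm{Tr}\,f(\phi)E_\alpha-\mathrm{Tr}\,f(\phi)D_\alpha E_\alpha,\\ 2\langle D_0q,iZ_f\rangle&=\sum_if(m_i)\rho_i-\mathrm{Tr}\,f(\phi)\mathcal J,\\ \langle B,g(\psi)-g(X)\rangle+\Omega&=\lambda\,\mathrm{Tr}\,f(\phi)B+b\,\mathrm{Tr}\,B+\partial_1\omega_2-\partial_2\omega_1 .\end{aligned}$$

By Gauss' law, the three undifferentiated traces containing $f(\phi)$ contribute $(2i/e^2)\mathrm{Tr}\,f(\phi)[D_0\phi,\phi]$ to $\mathcal P$. This vanishes because $f(\phi)$ commutes with $\phi$. The total derivatives integrate to zero, since $\mathrm{Tr}\,f(\phi)E_\alpha$ and $\omega_\alpha$ are square integrable. Using $b=g(V_1)-\lambda f(m_1)$ and $\sum_iQ_i=\kappa k$, we obtain

$$H\ \ge\ \int\mathcal P=2\pi kb+\sum_if(m_i)Q_i=2\pi k\,g(V_1)+\sum_j\big(f(m_{j+1})-f(m_j)\big)T_j . \tag{2.11}$$

### The Best Choice Of Functions

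Take $f$ to be piecewise linear, with slope $\mathrm{sign}\,k$ below $m_1$, slope $\mathrm{sign}\,T_j$ between $m_j$ and $m_{j+1}$, and slope zero above $m_N$. For $\kappa>0$ we have $-v^2/\lambda<m_1$, so (2.5) gives $g(V_1)=V_1\,\mathrm{sign}\,k$. For $\kappa=0$ we take $g(x)=x\,\mathrm{sign}\,k$.

Smoothing $f$ by convolution preserves $|f'|\le1$ and changes $f$ and $g$ by arbitrarily small amounts. Hence (2.11) shows that every configuration obeys

$$\boxed{\,H\ \ge\ M_*=2\pi|k|V_1+\sum_{j=1}^{N-1}\Delta_j|T_j|\,} \tag{2.12}$$

which is (1.1).

For $\kappa>0$, the bound of [3] is the absolute value of the sum (2.4), whereas $M_*$ is the sum of the absolute values. Our bound is therefore strictly stronger whenever the numbers $k,\Delta_1T_1,\dots,\Delta_{N-1}T_{N-1}$ include both signs. For $\kappa=0$ it is strictly stronger whenever the $\Delta_jT_j$ include both signs. The formula for $M_*$ is continuous at $\kappa=0$.

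For $\kappa>0$, $M_*$ is the least cost of moving a charge $\kappa k$ along the real line from the unbroken vacuum $\phi=-v^2/\lambda$ so as to leave a charge $Q_i$ at each $m_i$. The cost is charge times distance, and (2.11) is the Kantorovich dual of this transport problem. The idea of bounding an energy by a transport cost through Lipschitz functions is due to Brezis, Coron and Lieb [11], in the setting of harmonic maps. Their functions are defined on physical space, while ours act on the eigenvalues of the fields.

### BPS Vortices And Ground States

We take $\kappa>0$ in this subsection, and write $D_\pm=D_1\pm iD_2$. The choice $f(y)=y$, $g(x)=x$ turns (2.10) into the completion of [3]:

$$\delta\equiv H-2\pi kV_1-\sum_j\Delta_jT_j=\int s_0,\qquad s_0=|D_+q|^2+|\zeta|^2+\frac1{e^2}\big(|\beta|^2+|\eta_\alpha|^2+|D_0\phi|^2\big), \tag{2.13}$$

where

$$\zeta=D_0q-iZ,\qquad\beta=B-\frac{e^2}2(\psi-X),\qquad\eta_\alpha=E_\alpha-D_\alpha\phi .$$

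We call a configuration BPS if $\delta=0$. The anti-BPS configurations are the charge conjugates of these. Comparing (2.13) with (2.12) gives a selection rule: *every BPS configuration has $k\ge0$, and has $T_j\ge0$ whenever $\Delta_j>0$.*

A second consequence of (2.12) is that every configuration of winding $k$ has

$$H\ge|k|\,(2\pi v^2+\kappa m_1), \tag{2.14}$$

whatever its flavour charges. In [3] this minimal mass was obtained only for $k=1$, and only from the worldline theory.

To see that (2.14) is attained, we use the theorem of Chae and Kim [5]. For all positive couplings and any prescribed finite set of zeros, the $N=1$ theory has a smooth BPS solution of finite energy that tends to the Higgs vacuum. Embedding this solution in the first colour and flavour, and conjugating if $k<0$, gives equality in (2.14).

*If $m_1<m_2$, these embedded Abelian BPS or anti-BPS vortices are the only ground states.* To prove this, suppose that $k\ge0$ and that equality holds in (2.14). By (2.12) every $\Delta_jT_j$ vanishes, and so $\delta=0$. On a BPS configuration, (2.9) becomes

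$$\mathcal P=\frac2{e^2}\langle D_\alpha\phi,D_\alpha f(\phi)\rangle+2\langle Z,Z_f\rangle+\frac{e^2}2\langle\psi-X,g(\psi)-g(X)\rangle+2\sum_{a,b}g[x_a,x_b]|u_{ab}|^2 .$$

If $f$ is non-decreasing, the eigenbasis formulae above show that each term is non-negative. Choose such an $f$ that vanishes below $m_1$ and equals a small constant $f_0>0$ above $m_2$. Then $\int\mathcal P=f_0T_1=0$, which forces $D_\alpha f(\phi)=0$ and $Z_f=0$.

Thus $\Pi=f(\phi)/f_0$ is covariantly constant. From its eigenvalues at infinity, it is a projector of rank $N-1$. It commutes with $\phi$, annihilates $q_1$ and fixes the other $q_i$. The configuration therefore splits into a $U(1)$ block and a $U(N-1)$ block, both BPS. The second block has winding $T_1/\kappa=0$ and energy $\sum_{j\ge2}\Delta_jT_j=0$, so it is the vacuum.

## 3. The Energy At Large Charge

In this section $\kappa>0$. Let $H_{\min}(Q)$ be the infimum of the energy over configurations with charges $Q_i$, where $k=\sum_iQ_i/\kappa$ is an integer. We first construct configurations whose energy is close to $M_*$. We then prove that the remaining difference, which is a surface energy, cannot be removed. The letters $C$ and $c$ denote positive constants that depend only on $N$, $e$, $v$, $\kappa$ and the masses.

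### An Upper Bound From Droplets

We will assemble a configuration from pieces that differ from the vacuum only in bounded regions.

The first piece is the Abelian vortex of winding $k$ in the first flavour, which has energy $2\pi|k|V_1$ and charge $Q_1=\kappa k$. Far from its zeros, choose the gauge in which its scalar $q$ is positive. Multiply $A_\alpha$, $E_\alpha$, $\phi-m_1$ and $q-\sqrt{V_1}$ by a cutoff with bounded gradient that falls from one to zero across $R\le r\le R+1$. In this annulus, restore Gauss' law by setting

$$D_0q=-\frac{i}{2q}\Big(\lambda B-\frac2{e^2}\partial_\alpha E_\alpha\Big).$$

The original BPS solution also obeys this formula, so the new data are smooth.

Finite energy and Gauss' law imply that the four fields being cut off, together with $B$, $\partial_\alpha E_\alpha$, $\partial_\alpha\phi$ and $\partial_\alpha q$, are square integrable at infinity. The change in energy therefore tends to zero as $R\to\infty$. The winding is unchanged, and hence so is $Q_1$.

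The other pieces are droplets, similar to the Q-balls and Q-lumps of [12, 13]. For each gap $\Delta_j>0$ we want one with $k=0$ and $Q_{j+1}=-Q_j=T_j$. We set $A_\alpha=E_\alpha=D_0\phi=0$, and leave everything outside the $(j,j+1)$ block in the vacuum. Let $\bar m=(m_j+m_{j+1})/2$ and $\bar V=v^2+\lambda\bar m$. In a disc of radius $R$, the block is

$$q=\sqrt{\frac{\bar V}2}\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad\phi=\begin{pmatrix}\bar m&0\\0&-v^2/\lambda\end{pmatrix},\qquad D_0q=i\gamma\,(\mathrm{sign}\,T_j)\,Z . \tag{3.1}$$

Here $\gamma$ is a smooth function supported in the disc, with $0\le\gamma\le1$.

These fields have $X=\psi$. The only nonzero row of $Z$ is $\frac12\Delta_j\sqrt{\bar V/2}\,(1,-1)$, so $Zq^\dagger=0$ and Gauss' law holds. The charge and energy densities are

$$\rho_{j+1}=-\rho_j=\tfrac12\gamma\bar V\Delta_j\,\mathrm{sign}\,T_j,\qquad\mathcal H=\tfrac14(1+\gamma^2)\bar V\Delta_j^2 .$$

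Choose $R\ge1$ and $\gamma$ so that $\int\gamma=\pi(R-1)^2=2|T_j|/(\bar V\Delta_j)$. The charges are then correct, and the energy in the disc is at most $\Delta_j|T_j|+CR$.

In the annulus $R\le r\le R+1$, interpolate $q$ and $\phi$ to the vacuum along a fixed smooth path, with $D_0q=0$. Gauss' law holds trivially there, and the energy cost is at most $CR$.

Now place the droplets in disjoint discs outside the truncated vortex, after gauge transforming them by its winding phase. The total charges are $Q_1=\kappa k-T_1$ and $Q_i=T_{i-1}-T_i$ for $i>1$, with $T_N=0$, as required. For distinct masses we have proved

$$\boxed{\,M_*\ \le\ H_{\min}(Q)\ \le\ M_*+C\big(1+\sqrt{M_*}\big).\,} \tag{3.2}$$

If some $\Delta_j$ vanishes, replace $Z$ in (3.1) by the matrix with first row $R^{-1/2}(-1,1)$ and second row zero, with $R\geq1$. The droplet then holds a charge of order $R^{3/2}$ at an energy of order $R$, so it costs at most $C(1+|T_j|^{2/3})$. For all masses, therefore,

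$$\lim_{n\to\infty}\frac{H_{\min}(nQ)}n=M_*(Q). \tag{3.3}$$

In particular, *any lower bound on the energy that is homogeneous of degree one in the charges is at most $M_*$.*

### The Surface Term

We now show that the square root in (3.2) is needed. Let $\Gamma=\delta+2\pi|k|V_1$, with $\delta$ as in (2.13). We will prove that every configuration obeys

$$H\le C(\Gamma+\Gamma^2). \tag{3.4}$$

The argument has two parts. The region where $q$ is far from the vacuum has area at most of order $\Gamma^2$. Outside that region, the charge density is a total derivative up to terms controlled by $\delta$.

For the first part, choose a smooth function $h$ with $0\le h'\le1$, such that $h=0$ on $[V_1,V_N]$ and $h'=1$ outside $[3V_1/4,\,2V_N]$. The functions

$$g(x)=x-h(x)+h(0),\qquad f(y)=y-h(v^2+\lambda y)/\lambda$$

satisfy (2.5), and $f(m_i)=m_i$. Let $s_1=\mathcal H-\mathcal P\ge0$ for this pair. Since $|h(0)|\le V_1$, equation (2.11) gives

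$$\int s_1=\delta-2\pi k\,h(0)\le\Gamma .$$

Both $g$ and $h$ are non-decreasing, so their increments obey $(\Delta x)^2-(\Delta g)^2\ge(\Delta h)^2$. The last three terms of (2.10) then give

$$s_1\ge\frac1{\lambda^2}|h(\psi)q|^2+\frac{e^2}4|h(\psi)-h(X)|^2+\sum_ah'(x_a)\big(|u_{aa}|^2+|w_{aa}|^2\big), \tag{3.5}$$

where the last sum is evaluated in the basis used in (2.8).

Let $\xi$ be a unit eigenvector of $X$ with eigenvalue $x$. Then $|h(\psi)q|^2\ge x|h(\psi)\xi|^2$ and $|h(\psi)-h(X)|\ge|h(\psi)\xi-h(x)\xi|$. Consequently

$$s_1\ge\tfrac12\min\big(x/\lambda^2,\ e^2/4\big)\,h(x)^2 . \tag{3.6}$$

For $x\ge3V_N$ we have $h(x)\ge x/3$, so (3.6) implies $|q|^2\le C(1+s_1)$ everywhere.

Let $\theta$ be a smooth function with values in $[0,1]$, equal to one on $[V_1/2,\,3V_N]$ and supported in $[V_1/4,\,4V_N]$. Set $\chi=\det\theta(X)$, which equals one near infinity. Its gradient is

$$\partial_\alpha\chi=2\sum_a\theta'(x_a)\sqrt{x_a}\;\mathrm{Re}(D_\alpha q)_{aa}\prod_{b\ne a}\theta(x_b).$$

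Wherever $\theta'(x_a)\ne0$, we have $h'(x_a)=1$, and (3.6) gives $s_1\ge c$. Together with (3.5), this shows that

$$|\nabla\chi|\le C\sqrt{s_1}\qquad\text{and}\qquad|\nabla\chi|\le Cs_1 . \tag{3.7}$$

This is the familiar estimate of the length of an interface by its energy [14]. The planar Sobolev inequality now gives $\int(1-\chi)^2\le C(\int|\nabla\chi|)^2\le C\Gamma^2$. Since $|\rho_i|\le2|q||D_0q|$, the Cauchy-Schwarz inequality yields

$$\Big|\int(1-\chi)\sum_im_i\rho_i\Big|\le C\sqrt H\,\Big(\int(1-\chi)^2(1+s_1)\Big)^{1/2}\le C\sqrt H\,(\Gamma+\sqrt\Gamma). \tag{3.8}$$

For the second part we work on the support of $\chi$, where $|q|$ and $|q^{-1}|$ are at most $C$. Define

$$\Lambda=qmq^{-1}=\phi-Zq^{-1}.$$

This matrix satisfies $X\Lambda^\dagger=\Lambda X$, and

$$|\Lambda^\dagger-\Lambda|+|[\phi,\Lambda]|\le C|Z|,\qquad|D_+\Lambda|\le C|D_+q|,\qquad|D_\alpha\Lambda|\le C|D_\alpha q| . \tag{3.9}$$

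We write $\simeq$ for equality up to terms bounded by $C\sqrt{s_0\mathcal H}$. Using $D_0q=i(\phi-\Lambda)q+\zeta$, we find

$$\begin{aligned}\sum_im_i\rho_i-\mathrm{Tr}\,\Lambda\mathcal J&=i\,\mathrm{Tr}\,q^\dagger(\Lambda^\dagger-\Lambda)D_0q\\&\simeq-\mathrm{Tr}\,X(\Lambda^\dagger-\Lambda)(\phi-\Lambda)=-\mathrm{Tr}\,\Lambda[X,\phi].\end{aligned}\tag{3.10}$$

Next, $D_\alpha D_\alpha\phi=D_+D_-\phi+[B,\phi]$ and $[B,\phi]=[\beta,\phi]-\frac{e^2}2[X,\phi]$. Gauss' law therefore reads

$$\mathcal J=[X,\phi]+\lambda B-\frac2{e^2}\big(D_+D_-\phi+D_\alpha\eta_\alpha+[\beta+iD_0\phi,\phi]\big).$$

When we substitute this in (3.10), the terms in $[X,\phi]$ cancel. By (3.9), and with $\partial_\pm=\partial_1\pm i\partial_2$, the remaining terms obey

$$\begin{aligned}\mathrm{Tr}\,\Lambda[\beta+iD_0\phi,\phi]&\simeq0,\\ \mathrm{Tr}\,\Lambda D_+D_-\phi&\simeq\partial_+\mathrm{Tr}\,\Lambda D_-\phi,\\ \mathrm{Tr}\,\Lambda D_\alpha\eta_\alpha&\simeq\partial_\alpha\mathrm{Tr}\,\Lambda\eta_\alpha,\\ \mathrm{Tr}\,\Lambda B&\simeq\tfrac12\partial_-\mathrm{Tr}\,mq^{-1}D_+q-\tfrac12\partial_+\mathrm{Tr}\,mq^{-1}D_-q .\end{aligned}$$

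The last line uses $2Bq=(D_-D_+-D_+D_-)q$. Its error terms, which come from differentiating $q^{-1}$, each contain one factor of $D_+q$.

We have shown that $\sum_im_i\rho_i\simeq\partial_\alpha K_\alpha$ for a vector field with $|K|\le C\sqrt{\mathcal H}$. Multiplying by $\chi$, integrating by parts and using (3.7) gives

$$\Big|\int\chi\sum_im_i\rho_i\Big|\le C\int\big(\sqrt{s_0}+\sqrt{s_1}\big)\sqrt{\mathcal H}\le C\sqrt{\Gamma H}. \tag{3.11}$$

Finally, $H=\delta+2\pi kv^2+\sum_iQ_im_i$. Equations (3.8) and (3.11) give $H\le C\Gamma+C\sqrt H(\Gamma+\sqrt\Gamma)$, and (3.4) follows.

Setting $\delta=0$ in (3.4) shows that *a BPS vortex of winding $k$ has mass at most $Ck^2$.* For distinct masses, its flavour charges are then also at most $Ck^2$. So at fixed $k$ the Bogomolnyi bound cannot be saturated at large charge.

Now suppose that all $T_j\ge0$, with $k$ of either sign. Then $\Gamma\le H-M_*+6\pi|k|V_1$, while (3.4) gives $\Gamma\ge c\sqrt H-1\ge c\sqrt{M_*}-1$. Charge conjugation covers the case in which all $T_j\le0$. Whenever the $T_j$ have a common sign, we conclude that

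$$\boxed{\,H_{\min}(Q)\ \ge\ M_*+c\sqrt{M_*}-C(1+|k|).\,} \tag{3.12}$$

The exponent $1/2$ in (3.2) is therefore sharp in every topological sector. We have not proved (3.12) for $T_j$ of mixed sign, and we make no claim that the infimum $H_{\min}$ is always attained.

## 4. Examples: $U(2)$ And $U(4)$ Vortices

We now compare our results with the worldline description of a single vortex. We then give exact non-BPS solutions that saturate (2.12).

### The Worldline Theory

In the gauged linear sigma model of [3], the energy of one vortex is

$$2\pi v^2+\sum_i\Big(|D_t\varphi_i|^2+(\sigma-m_i)^2|\varphi_i|^2\Big)+\kappa\sigma .$$

The charges obey $\sum_iQ_i=\kappa$ and $|Q_i|\le2|\varphi_i||D_t\varphi_i|$. The $i$th term in the sum is thus at least $|\sigma-m_i||Q_i|\ge(f(m_i)-f(\sigma))Q_i$.

Take the piecewise linear $f$ of section 2 for $k=1$, normalised so that $f(y)=y$ for $y\le m_1$. Then $\sigma\ge f(\sigma)$, so the energy is at least $2\pi v^2+\sum_if(m_i)Q_i=M_*$. The worldline model obeys the same bound as the field theory.

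### The $U(2)$ Theory With $\kappa>0$

Take masses $m_1=-\mu$ and $m_2=\mu>0$, and let $J=Q_2-Q_1$. The Bogomolnyi bound is $|2\pi kv^2+\mu J|$, whereas

$$M_*=|k|(2\pi v^2-\kappa\mu)+\mu\,|J+\kappa k| .$$

For $k=1$, the two agree when $J\ge-\kappa$. Below this value the Bogomolnyi bound keeps decreasing, and it reaches zero at $J=-2\pi v^2/\mu$. Our bound turns upward at $J=-\kappa$. Where the Bogomolnyi bound vanishes, $M_*$ is twice the mass of the lightest vortex.

The worldline analysis of [3] found BPS vortices only in a bounded interval of $J$ beginning at $-\kappa$. Our results show that this lower endpoint is exact in the field theory, and that the BPS charges are bounded above at every value of the couplings.

Since there is only one partial sum $T_1$, both (3.2) and (3.12) apply to all charges. At fixed $k$ and large $|J|$,

$$c\sqrt{|J|}\ \le\ H_{\min}-\mu|J|\ \le\ C\sqrt{|J|}.$$

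### The $U(4)$ Theory With $\kappa=0$

For $\kappa=0$, the $U(2)$ theory with mass gap $\Delta$ has dyonic vortex solutions with $k=1$, charges $(-t,t)$ and energy $2\pi v^2+\Delta|t|$. They exist for all $|t|\le2\pi\Delta/e^2$ [9, section 2].

In the $U(4)$ theory with distinct masses, place one such solution with $t>0$ in the $(1,2)$ block, and another with $t'<0$ in the $(3,4)$ block. The two blocks decouple, so the result solves the field equations. It has $k=2$ and $(T_1,T_2,T_3)=(t,0,t')$, and its energy is

$$H=4\pi v^2+\Delta_1|t|+\Delta_3|t'|=M_* .$$

This strictly exceeds the Bogomolnyi bound $4\pi v^2+|\Delta_1t+\Delta_3t'|$. The solution is not BPS, yet by (2.12) it has the least energy of all configurations with its charges.

Thus (2.12) is attained at $\kappa=0$ in cases where the earlier bound is not. The droplets of section 3 need $\kappa\ne0$, and we leave open the large-charge behaviour of $H_{\min}$ at $\kappa=0$.
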